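\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{Greedy polyominoes on random Voronoi tilings:\\ sharp tails and the exact condition for linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each tile of a Poisson-Voronoi tiling of $\RR^d$, $d\ge2$, the weight $f(r)$, where $r$ is its number of facets and $f$ is nondecreasing. Let $F_n$ be the largest weight of a connected union of $n$ tiles containing the origin. We prove matching upper and lower bounds on $\log\PP(F_n\ge nz)$, uniformly in $n$ and in large $z$, whenever $f(r)=O(r^{\gamma r})$ with $\gamma<2/(d(d-1))$. This threshold is optimal. For a homogeneous process we show that $F_n/n$ converges almost surely for every $f$, we give a necessary and sufficient condition for the limit to be finite, and we extend the tail estimate to every level above the limit. As an application, the maximal degree of the Poisson-Delaunay graph in a large window is concentrated on two consecutive integers in every dimension.
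\end{abstract}

\section{Introduction}

Put i.i.d.\ nonnegative weights, distributed like $X$, on the sites of $\ZZ^d$. A greedy animal is a heaviest connected set of $n$ sites containing the origin. Cox, Gandolfi, Griffin and Kesten \cite{CGGK,GK} showed that its weight grows linearly when $X$ has slightly more than $d$ moments, and Martin \cite{Martin} weakened this assumption. Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2} recently found the necessary and sufficient condition,
\begin{equation}\label{eq:BSV}
\int_0^\infty t^{\frac{d-1}{d+1}}\,\PP(X>t)^{\frac2{d+1}}\,dt<\infty .
\end{equation}
Continuous versions, in which the constraint is on Euclidean length, are studied in \cite{Verges}.

This paper concerns the analogous problem on the Poisson-Voronoi tiling, introduced by Pimentel and Rossignol \cite{PR}. A polyomino of size $n$ is a connected union of $n$ tiles, a tile with $r$ facets weighs $f(r)$, and $F_n$ is the largest weight of a polyomino of size $n$ containing the origin. The weights are now dependent, and they are produced by the same randomness as the graph. The main theorem of \cite{PR} gives $\EE F_n=O(n)$ and an upper tail bound when $f$ grows at most like a small exponential. For $f(r)=r^\alpha$ the bound is $\PP(F_n\ge nz)\le\exp(-K(nz)^{1/(\alpha+2)})$. We know of no later improvement.

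Theorem \ref{thm:tail} below finds the true order of the exponent for a much larger class of weights. For powers it reads as follows.

\begin{corollary}\label{cor:power}
Let $f(r)=r^\alpha$ with $\alpha>0$. There is $z_0$ such that, uniformly in $n\ge1$ and $z\ge z_0$,
$$-\log\PP(F_n\ge nz)\asymp
\begin{cases}
n\,z^{1/\alpha}\log z&\text{if } d=2,\ \alpha\le1,\\
(nz)^{1/\alpha}\log(nz)&\text{if } d=2,\ \alpha>1,\\
\max\{(nz)^{1/(\alpha+1)},z^{1/\alpha}\}\log(nz)&\text{if } d\ge3 .
\end{cases}$$
\end{corollary}

The plane is special because, in dimension three or more, $r$ tiles can share the same $r$ neighbours.

For a homogeneous process we also settle the question of linear growth. Theorem \ref{thm:lln} says that $F_n/n$ always converges, and that the limit is finite exactly when the weight of the typical tile satisfies \eqref{eq:BSV}. Theorem \ref{thm:range} extends the tail estimate to every $z$ above this limit. We do not identify the constants in the exponents, and our tail bounds do not cover weights at the threshold of linear growth.

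We give two applications to the Poisson-Delaunay graph. The first is an exponential tail for the logarithm of the number of self-avoiding paths. The second is the two-point concentration of the maximal degree in all dimensions, which Bonnet and Chenavier \cite{BC} proved for $d=2$ and conjectured for $d\ge3$.

Section \ref{sec:def} contains the definitions and the main statements, section \ref{sec:proofs} their proofs, and section \ref{sec:appl} the applications. Two geometric lemmas are proved in the appendix.

\section{Definitions and main results}\label{sec:def}

\subsection{The Poisson-Voronoi tiling and polyominoes}

Throughout, $d\ge2$ and $\beta=2/(d-1)$. Let $\N$ be a Poisson process on $\RR^d$ whose intensity satisfies $c_\mu^{-1}\vol\le\mu\le c_\mu\vol$. We call it \emph{homogeneous} if $\mu=\vol$; other constant intensities reduce to this one by scaling. The tile $C_v$ of $v\in\N$ is the set of points at least as close to $v$ as to any other point of $\N$. Almost surely the tiles are bounded polytopes, and two tiles that meet share a facet. We then call their nuclei \emph{neighbours}, and write $\deg v$ for the number of neighbours of $v$.

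We identify a polyomino with its set of nuclei. Let $\Pi_n$ be the set of polyominoes of size $n$ that cover the origin. A \emph{weight function} is a nondecreasing map $f:\{1,2,\dots\}\to[1,\infty)$, and
$$F_n=F_n(f)=\max_{P\in\Pi_n}\sum_{v\in P}f(\deg v).$$
This is nondecreasing in $n$. The positive constants $c,C$ may change from line to line. They may depend on $d,c_\mu,f$ and on parameters declared fixed. We write $a\asymp b$ for $ca\le b\le Ca$.

\begin{definition}
A weight function is \emph{subcritical} if
$$\limsup_{r\to\infty}\frac{\log f(r)}{r\log r}<\frac\beta d=\frac2{d(d-1)} .$$
Let $h(r)=r\log r$ if $d=2$ and $h(r)=\log r$ if $d\ge3$. The \emph{cost} of a sequence of integers $r_1,\dots,r_j\ge2$ is
$$\max\Big\{\sum_{i}h(r_i),\ \max_i r_i\log r_i\Big\}.$$
Let $I_n(t)$ be the least cost of a sequence with $j\le n$ and $\sum_if(r_i)\ge t$. If there is no such sequence, $I_n(t)=\infty$.
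\end{definition}

\begin{theorem}\label{thm:tail}
Let $f$ be subcritical. There is a constant $C$ such that, for all $n\ge1$ and $t\ge Cn$,
$$\exp\{-C\,I_n(t)\}\le\PP(F_n\ge t)\le\exp\{-C^{-1}I_n(t/C)\}.$$
Moreover $\sup_n\EE F_n/n<\infty$.
\end{theorem}

Every weight function allowed in \cite{PR} is subcritical. Up to constants, the exponent obtained there is the inverse function of $r\mapsto r^2f(r)$, evaluated at $t$. Since $I=I_n(t)$ satisfies $t\le2If(\lceil I\rceil)$, Theorem \ref{thm:tail} contains that result.

\begin{example}
For $f(r)=\exp(r^\alpha)$ with $0<\alpha\le1$, one has $I_n(t)\asymp(\log t)^{1/\alpha}\log\log t$. For $f(r)=r^{\gamma r}$ with $0<\gamma<\beta/d$, one has $I_n(t)\asymp\log t$. In both cases a sequence with a single term is optimal up to a constant.
\end{example}

Let $p_k$ be the probability that the typical tile has $k$ facets, that is, that the origin has degree $k$ when it is added to a homogeneous process.

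\begin{theorem}\label{thm:lln}
Let $\N$ be homogeneous and let $f$ be any weight function. Then $F_n/n$ converges almost surely to a constant $\lambda(f)\in[1,\infty]$, and
\begin{equation}\label{eq:criterion}
\lambda(f)<\infty\quad\Longleftrightarrow\quad\sum_k f(k)^{\frac{2d}{d+1}}\,p_k^{\frac2{d+1}}<\infty .
\end{equation}
When $\lambda(f)$ is finite, the convergence also holds in $L^1$.
\end{theorem}

By \eqref{eq:pk} below, this series converges exactly when the weight of the typical tile satisfies \eqref{eq:BSV}. It also follows that the constant $2/(d(d-1))$ in the hypothesis of Theorem \ref{thm:tail} cannot be increased.

\begin{theorem}\label{thm:range}
Let $\N$ be homogeneous, let $f$ be subcritical, and fix $z$ with $\lambda(f)<z<\sup f$. Then $-\log\PP(F_n\ge nz)\asymp I_n(nz)$ for all large $n$.
\end{theorem}

\subsection{The Delaunay graph}

The Delaunay graph has vertex set $\N$ and joins neighbours. It is planar when $d=2$. A closed ball is \emph{empty} if its interior misses $\N$. An empty ball of diameter $r$ contains a cell of a fixed grid of mesh $cr$. Hence, for any cube $Q$ of side $s$,
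\begin{equation}\label{eq:hole}
\PP(\text{an empty ball of diameter $r$ meets }Q)\le C(1+s/r)^de^{-cr^d}.
\end{equation}

The \emph{flower} of $v$ is the union of the balls $\bar B(x,|x-v|)$, $x\in C_v$. These balls are empty, and we let $R_v$ be their largest diameter. The flower contains the neighbours of $v$ and lies in $\bar B(v,R_v)$. Points outside the flower do not cut $C_v$. Therefore, for any set $U$, the configuration $\N\cap U$ determines which vertices have their flower inside $U$, together with their tiles and neighbours.

We use the following estimates from \cite[Section 2.2]{BC}: for large $k$,
\begin{equation}\label{eq:pk}
p_{k+1}\le Ck^{-\beta}p_k,\qquad C^{-k}k^{-\beta k}\le p_k\le C^kk^{-\beta k}.
\end{equation}
By Mecke's formula, a point added to $\N$ has degree $k$ with probability $\frac1{k!}\int e^{-\mu(\mathrm{flower})}d\mu^{\otimes k}$. The integral is over the $k$-tuples that give it a bounded tile with $k$ facets. Comparing $\mu$ with $\vol$ and rescaling, this is at most $c_\mu^{2k}p_k$. Thus, for general $\mu$,
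\begin{equation}\label{eq:first}
\EE\,\#\{v\in\N\cap U:\deg v\ge k\}\le\vol(U)\,C^kk^{-\beta k}.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

There are three difficulties. The first is to price many large degrees at once. Bounding a degree by the number of points in a cluster of boxes, as in \cite{PR}, loses too much. We use instead the fact that the neighbours of a vertex of large degree are either crowded together or confined to a thin shell around a hole (section \ref{sec:exp}).

The second is that \eqref{eq:criterion} is sensitive to polynomial factors in $k$. We therefore have to show that vertices of degree $k$ come in clusters of bounded size (section \ref{sec:cluster}).

The third is that vertices of different degrees are dependent. We take from \cite{BSV1,BSV2} the exponents in \eqref{eq:criterion} and the idea of paying for detours at each scale with a quadratic energy. In place of independence between scales, we prove for each degree separately an estimate that holds for all curves at once (section \ref{sec:criterion}).

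\subsection{Comparison with lattice animals}

Let $B_z=z+[0,1)^d$ for $z\in\ZZ^d$, and $B(A)=\bigcup_{z\in A}B_z$. An \emph{animal} is a finite subset of $\ZZ^d$ that is connected for $\ell^\infty$ adjacency. Let $\Phi_n$ be the set of animals of size at most $n$ containing $0$; then $|\Phi_n|\le e^{Cn}$. From now on a \emph{cube of side $L$} is a set $Q=Lz+[0,L)^d$, which we identify with the site $z$ when speaking of animals of cubes. We write $3Q$ and $5Q$ for its concentric dilates.

Let $M_n$ be the largest number of boxes $B_z$ met by a polyomino of $\Pi_n$. Let $M_n'$ be the largest number of tiles meeting $B(A)$, for $A\in\Phi_n$. The next lemma is \cite[Theorems 1 and 2]{Pimentel}; the different conventions for boxes and adjacency there only affect the constants.

\begin{lemma}\label{lem:boxes}
For $s\ge Cn$, $\PP(M_n\ge s)\le e^{-cs}$ and $\PP(M_n'\ge s)\le2e^{-cs}$.
\end{lemma}

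In particular, almost surely $M_n,M_n'\le Cn$ for large $n$. Also,
\begin{equation}\label{eq:ui}
\sup_z\EE\sum_{v\in\N\cap B_z}f(\deg v)^2<\infty\quad\Longrightarrow\quad\EE\big[F_n\II_{M_n>Cn}\big]\to0 .
\end{equation}
Indeed, on $\{M_n=m\}$ we may bound $F_n$ by the total weight in $[-m,m]^d$. Two applications of Cauchy-Schwarz then give $\EE[F_n\II_{M_n=m}]\le Cm^de^{-cm}$.

The next lemma is the covering argument of \cite{CGGK}.

\begin{lemma}\label{lem:greedy}
Let $0<p\le1$, and let $Y_z\ge0$ satisfy $\EE\exp(\sum_{z\in\Lambda}Y_z)\le e^{p|\Lambda|}$ for all finite $\Lambda\subset\ZZ^d$. Then $T=\max_{A\in\Phi_n}\sum_{z\in A}Y_z$ satisfies
$$\log\EE e^T\le C\min\{np^{1/d},n^dp\},$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The choice $\Lambda=[-n,n]^d\cap\ZZ^d$ gives the bound $Cn^dp$, which suffices if $np^{1/d}\le1$. Otherwise let $\ell=\lceil p^{-1/d}\rceil$. Each $A\in\Phi_n$ is the range of a walk from $0$ with at most $2n$ steps. Record, every $\ell$ steps, the cube of side $\ell$ containing the walk. There are at most $e^{Cn/\ell}$ possible records, and each confines $A$ to a set $\Lambda$ with $|\Lambda|\le Cn\ell^{d-1}$. Summing over the records gives $\EE e^T\le e^{Cn/\ell}$.
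\end{proof}

To check the hypothesis we shall use the following remark. If $Y_Q$ is determined by $\N\cap5Q$ for each cube $Q$ of a given side, then the $Y_Q$ split into $5^d$ independent families, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\EE\exp\Big(\sum_QY_Q\Big)\le\prod_Q\big(\EE e^{5^dY_Q}\big)^{5^{-d}} .
\end{equation}

\subsection{Exponential moments for the degrees}\label{sec:exp}

Let $V\subset\N$ be finite. For $w\in\N$, let $\Delta_V(w)$ be the largest degree of a vertex of $V$ equal or adjacent to $w$, or $1$ if there is none. Put
$$\Sigma(V)=\sum_{w\in\N}\log\Delta_V(w).$$
This is monotone and subadditive in $V$, and
\begin{equation}\label{eq:hSigma}
\sum_{v\in V}h(\deg v)\le10\,\Sigma(V).
\end{equation}
For $d\ge3$ this is clear. For $d=2$, planarity lets us orient the edges meeting $V$ with out-degrees at most $5$. Write the left side as a sum over these edges. An edge with tail $w$ contributes at most $2\log\Delta_V(w)$.

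\begin{lemma}\label{lem:det}
Let $N_z=|\N\cap B_z|$. If the flowers of all the vertices of $V$ lie in $B(A)$, then
$$\Sigma(V)\le C\sum_{z\in A}(1+N_z\log N_z).$$
\end{lemma}

\begin{proof}
Let $\Delta_z$ be the maximum of $\Delta_V$ on $\N\cap B_z$, or $1$ if this set is empty. Let $m=\sum_{z\in A}(1+N_z)$. We claim that
\begin{equation}\label{eq:level}
\#\{z\in A:\Delta_z\ge\Delta\}\le Cm\Delta^{-1/(4d)}\qquad(\Delta\ge1).
\end{equation}
We may assume that $\rho=\Delta^{1/(4d)}$ is large. We must count the boxes containing a point $w$ equal or adjacent to some $v\in V$ with $\deg v\ge\Delta$.

Consider first those $v$ with $R_v\le\rho^2$. Each ball $\bar B(v,\rho^2)$ contains at least $\Delta$ points of $\N\cap B(A)$. A maximal disjoint family of these balls thus has at most $m/\Delta$ members, and every $w$ is within $3\rho^2$ of one of their centres. This accounts for at most $C\rho^{2d}m/\Delta=Cm\Delta^{-1/2}$ boxes.

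Now suppose $R_v>\rho^2$. If $|w-v|\ge\rho$, then $w$ lies on the boundary of an empty ball of diameter $\rho$ inside the flower of $v$. If $|w-v|<\rho$, then $w$ is within $\rho$ of $v$, which lies on the boundary of an empty ball of diameter $\rho^2$ inside its flower.

Take finitely many empty balls of radius $r$ in $B(A)$, with set of centres $X$, and let $\varphi(s)=\vol\{\operatorname{dist}(\cdot,X)\le s\}$. Each Voronoi tile of $X$ is star-shaped about its nucleus, so $\varphi(s)/s^d$ is nonincreasing (Kneser's lemma). A point of $\N$ on the boundary of one of the balls is at distance exactly $r$ from $X$. Hence, for $s\le r/2$, the $s$-neighbourhood of all such points has volume at most
$$\varphi(r+s)-\varphi(r-s)\le\big((1+s/r)^d-(1-s/r)^d\big)\varphi(r)\le C(s/r)|A| .$$
Apply this with $(r,s)=(\rho/2,\sqrt d)$ and with $(r,s)=(\rho^2/2,\rho+\sqrt d)$. We obtain at most $C|A|/\rho$ further boxes, which proves \eqref{eq:level}.

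With $\eps=1/(8d)$, \eqref{eq:level} gives $\sum_{z\in A}\Delta_z^\eps\le Cm$. Since $N\log y\le N\log N+y$,
$$\eps\,\Sigma(V)\le\sum_{z\in A}N_z\log\Delta_z^\eps\le\sum_{z\in A}N_z\log N_z+Cm .\qedhere$$
\end{proof}

Let $V_k(U)$ be the set of vertices in $U$ of degree at least $k$.

\begin{proposition}\label{prop:exp}
Fix $0<\gamma<\beta/d$. There is $c>0$ such that, for all large $k$ and all finite $\Lambda\subset\ZZ^d$,
$$\EE\exp\big\{c\,\Sigma(V_k(B(\Lambda)))\big\}\le\exp\big\{|\Lambda|\,k^{-d\gamma k}\big\}.$$
\end{proposition}

\begin{proof}
We use a block argument, as in \cite{PR}. Choose $\eps>0$ with $(1-2\eps)\beta>d\gamma$. Call a cube $Q$ of side $L$ \emph{bad} if $5Q$ contains an empty ball of diameter $L$ or at least $k_0$ points. Taking $L$ large and then $k_0$ large, we make the probability of being bad smaller than any prescribed $\pi>0$.

If $\deg v\ge k_0$, every cube $Q$ meeting the flower of $v$ is bad. Indeed, some ball of the flower meets $Q$. If its diameter is at least $L$, we are done. If not, $v$ is at distance less than $L$ from $Q$. Then either $R_v\ge L$ and there is an empty ball of diameter $L$ through $v$, or all the neighbours of $v$ are within $L$ of $v$.

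Link $Q$ and $Q'$ if $5Q\cap5Q'\neq\emptyset$, and call a finite linked set $\Gamma$ of cubes a \emph{cluster}. Let $V_\Gamma$ be the set of vertices of degree at least $k$ whose flower lies in the union of $\Gamma$, and put
$$Y_\Gamma=(e^{c\Sigma(V_\Gamma)}-1)\,\II\{\text{all cubes of $\Gamma$ are bad}\}.$$
For $k\ge k_0$, split the cubes meeting the flowers of $V_k(B(\Lambda))$ into linked components. By subadditivity, $e^{c\Sigma(V_k(B(\Lambda)))}$ is at most the product of $1+Y_\Gamma$ over the components. This product is at most the sum of $\prod Y_\Gamma$ over all finite families of mutually unlinked clusters meeting $B(\Lambda)$. Within such a family the $Y_\Gamma$ are independent. So the expectation to be bounded is at most $\exp(\sum_\Gamma\EE Y_\Gamma)$, where $\Gamma$ runs over the clusters meeting $B(\Lambda)$.

Let $|\Gamma|=j$. A Poisson variable $N$ satisfies $\EE e^{\frac12N\log N}<\infty$. Hence Lemma \ref{lem:det} gives $\EE e^{c\Sigma(V_\Gamma)/\eps}\le2^j$ if $c$ is small in terms of $L$ and $\eps$. By H\"older's inequality and \eqref{eq:first},
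$$\EE Y_\Gamma\le\PP(V_\Gamma\ne\emptyset)^{1-2\eps}\,\PP(\text{all cubes bad})^\eps\,2^{\eps j}\le jL^d\,(C^kk^{-\beta k})^{1-2\eps}\,\pi^{\eps j/5^d}\,2^j .$$
At most $|\Lambda|e^{Cj}$ clusters of size $j$ meet $B(\Lambda)$, with $C$ depending only on $d$. For small $\pi$ the sum over $j$ converges, and it is at most $|\Lambda|k^{-d\gamma k}$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

The lower bound follows from the next lemma, proved in section \ref{sec:construction}.

\begin{lemma}\label{lem:lower}
For every weight function, all $n\ge1$ and all $t>0$, $\PP(F_n\ge t)\ge e^{-CI_n(t)}$.
\end{lemma}

Let $F_n^K$ be defined like $F_n$, but counting only the vertices of degree at least $K$.

\begin{proposition}\label{prop:high}
Let $f$ be subcritical. There are constants $C_1,c,K_0$ and a sequence $\eps_K\to0$ with the following property. For each $\theta>0$ there is $t_0$ such that, if $K\ge K_0$ and $t\ge\max\{\theta n,t_0\}$, then
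$$\PP(F_n^K>\eps_Kn+C_1t)\le e^{-cI_n(t)} .$$
\end{proposition}

\begin{proof}
Choose $0<\gamma_0<\gamma<\beta/d$ with $f(r)\le Cr^{\gamma_0r}$. Let $I=I_n(t)$. If $I=\infty$, then $F_n<t$ surely, so assume $I<\infty$. An optimal sequence has at most $2I$ terms, each of weight at most $Ce^{\gamma_0I}$. Thus $\theta n\le t\le CIe^{\gamma_0I}$, and in particular $I$ is large when $t_0$ is large.

Put
$$T_{k,m}=\max_{A\in\Phi_m}\ \sum_{v\in V_k(B(A))}h(\deg v).$$
By \eqref{eq:hSigma}, Proposition \ref{prop:exp} and Lemma \ref{lem:greedy},
\begin{equation}\label{eq:T}
\log\EE e^{cT_{k,m}}\le Cmk^{-\gamma k}\qquad(k\ge K_0).
\end{equation}
Let $m=\lceil C(n+I)\rceil$. The following three events hold together with probability at least $1-e^{-cI}$.
\begin{enumerate}
\item[(i)] $M_n\le m$. This follows from Lemma \ref{lem:boxes}.
\item[(ii)] Every vertex $v$ in $[-m,m]^d$ has $\deg v\log\deg v<I$. By \eqref{eq:first} this fails with probability at most $Cm^de^{-d\gamma I}\le C(\theta)I^de^{-d(\gamma-\gamma_0)I}$.
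\item[(iii)] $T_{k,m}\le C(mk^{-\gamma k}+I)$ for all $K_0\le k\le I$. By \eqref{eq:T} this fails with probability at most $Ie^{-I}$.
\end{enumerate}
Assume that they hold, and let $P\in\Pi_n$. By (i) and (ii), all degrees in $P$ are at most $I$. Let $k_1$ be the least $k\ge K$ with $mk^{-\gamma k}\le I$.

For $K\le k<k_1$, $P$ has at most $Cmk^{-\gamma k}$ vertices of degree $k$. If such a $k$ exists, then $I<mK^{-\gamma K}$, which forces $m\le Cn$ provided $K_0$ is large. So these vertices weigh at most
$$Cn\sum_{k\ge K}f(k)k^{-\gamma k}=:\eps_Kn .$$

The vertices of degree at least $k_1$ satisfy $\sum h(\deg v)\le CI$ by (iii), and each term is less than $I$ by (ii). Split them into as few groups as possible with $\sum h(\deg v)<I$ in each group. Any two groups together have sum at least $I$, so there are at most $C_1$ groups. The degree sequence of a group has at most $n$ terms and costs less than $I_n(t)$. Hence each group weighs less than $t$.
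\end{proof}

Since $F_n\le f(K_0)n+F_n^{K_0}$, the upper bound in Theorem \ref{thm:tail} follows by taking $\theta=1$. For the expectation, \eqref{eq:T} gives $\EE T_{k,Cn}\le Cnk^{-\gamma k}$. Multiplying by $f(k)$ and summing, we get $\EE[F_n\II_{M_n\le Cn}]\le Cn$. Finally \eqref{eq:ui} applies, by \eqref{eq:first} and because $2\gamma_0<\beta$. \qed

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $t=nz$ and $I=I_n(t)$. The claimed rates change by a bounded factor when $z$ is replaced by $z/C$, so it suffices to show that they have the order of $I$. All terms of an optimal sequence are at most $u=CI/\log I$.

Let $d=2$ and $\alpha\le1$. Taking $n$ copies of $\lceil z^{1/\alpha}\rceil$ gives the upper bound on $I$. Conversely, the terms with $r^\alpha\ge z/2$ weigh at least $nz/2$ in total, and they satisfy $r\log r\ge c\,r^\alpha z^{1/\alpha-1}\log z$.

Let $d=2$ and $\alpha>1$. The single term $\lceil t^{1/\alpha}\rceil$ gives the upper bound. Conversely, $t\le C\frac{u^{\alpha-1}}{\log u}\sum r_i\log r_i\le Cu^\alpha$.

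Let $d\ge3$ and $m=\lceil\max\{t^{1/(\alpha+1)},z^{1/\alpha}\}\rceil$, so that $\log m\asymp\log t$. Taking $\min\{n,m\}$ copies of $m$ gives $I\le m\log m$. Conversely, $t\le nu^\alpha$ and $t\le C\frac{u^\alpha}{\log u}\sum\log r_i\le Cu^{\alpha+1}$, so $u\ge cm$.
\end{proof}

\subsection{Vertices of large degree do not cluster}\label{sec:cluster}

For the rest of section \ref{sec:proofs}, $\N$ is homogeneous. Two vertices on opposite sides of a hyperplane can share many neighbours lying near that hyperplane. We show that for three vertices such sharing is much more expensive.

Write $w^*=2w/|w|^2$. If $0\in\N$, the tile of $0$ is $\{x:w^*\cdot x\le1\text{ for all }w\in\N\setminus\{0\}\}$. So the points $w^*$, for $w$ a neighbour of $0$, are in convex position. For a Borel set $Z$, let $X_j(Z)$ be the Lebesgue measure of the set of $(w_1,\dots,w_j)\in Z^j$ such that $w_1^*,\dots,w_j^*$ are in convex position. Let $\kappa(Z)$ be the least number such that
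$$X_j(Z)\le(\kappa(Z)j^{-\beta})^j\quad\text{for all }j\ge1 .$$
Note that $\kappa(RZ)=R^d\kappa(Z)$. The next lemma is deterministic and is proved in section \ref{sec:containers}.

\begin{lemma}\label{lem:containers}
We have $\kappa(\bar B(0,1))<\infty$. Moreover, there is $\eta_0>0$ such that, for each large $k$, there is a family $\mathcal Z_k$ of at most $e^k$ sets $Z$ with $\kappa(Z)\le k^{-\eta_0}$ and with the following property. In any configuration, if three distinct vertices $u_1,u_2,u_3$ have $R_{u_i}\le1$, then their common neighbours are covered by seven sets of the form $u_i+Z$, $Z\in\mathcal Z_k$.
\end{lemma}

For $d=2$, a statement similar to the following one, with five vertices, is the key step in \cite{BC}.

\begin{proposition}\label{prop:cluster}
There are $J$ and $\eta>0$ such that, for large $k$ and any cube $Q$ of side $k$,
$$\PP(|V_k(Q)|\ge J)\le k^{-(\beta+\eta)k}.$$
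\end{proposition}

\begin{proof}
By Proposition \ref{prop:exp}, $\EE e^{c\Sigma(V_k(Q))}\le2$. So there is a constant integer $K$ such that $\Sigma(V_k(Q))\le Kk\log k$ outside an event of probability $2k^{-3k}$. In that case the vertices of $V_k(Q)$ have at most $Kk$ neighbours in total. Let $R=k^{1/d}\log k$. By \eqref{eq:hole}, $R_v\le R$ for all $v\in\N\cap Q$, outside an event of probability $k^{-3k}$. As $\beta\le2$, both exceptional events are negligible.

Let $J=2K+1$, and suppose that $V_k(Q)$ contains $J$ vertices. For each neighbour $w$ of at least one of them, let $m(w)$ be the number of them adjacent to $w$. Then
$$\sum_w\binom{m(w)}3\ge\sum_w(m(w)-2)\ge Jk-2Kk=k .$$
So three of the vertices have at least $k/J^3$ common neighbours. Apply Lemma \ref{lem:containers} to $\N/R$, and let $j=\lceil k/(7J^3)\rceil$. We obtain $u\in\N\cap Q$ and $Z\in\mathcal Z_k$ such that $u$ has $j$ neighbours in $u+RZ$ and $k-j$ other neighbours in $\bar B(u,R)$. By Mecke's formula, the probability of this is at most
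$$k^de^k\,\frac{(R^dk^{-\eta_0}j^{-\beta})^j}{j!}\cdot\frac{(CR^d(k-j)^{-\beta})^{k-j}}{(k-j)!}\le(C\log^dk)^k\,k^{-\beta k-\eta_0j}.$$
Any $\eta<\min\{1,\eta_0/(7J^3)\}$ will do.
\end{proof}

Define the \emph{rank} of $v$ as $\max\{\deg v,\lceil R_v\rceil\}$, and let $\nu_k(U)$ be the number of vertices of rank $k$ in $U$. Call $v$ a \emph{$k$-vertex} if $\deg v=k$ and $R_v\le k$. Being of rank $k$ and being a $k$-vertex are both determined by $\N\cap\bar B(v,k)$.

\begin{corollary}\label{cor:rank}
There is $c>0$ such that, for all large $k$:
\begin{enumerate}
\item[(a)] $\EE e^{c\nu_k(B(\Lambda))}\le e^{p_k|\Lambda|}$ for every finite $\Lambda\subset\ZZ^d$;
\item[(b)] a cube of side $k$ contains a $k$-vertex with probability at least $ck^dp_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Q$ have side $k$, and let $H$ be the event that an empty ball of diameter $k-1$ meets $Q$. Let $E=H\cup\{|V_k(Q)|\ge J\}$. Put $W=|\N\cap Q|$ on $H$ and $W=|V_k(Q)|$ off $H$. Then $W$ dominates both $\nu_k(Q)$ and $|V_k(Q)|$.

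For small $c$ we have $\EE[e^{cW}\II_E]=o(p_k)$. Indeed, $H$ contributes at most $e^{-c'k^d}$, by Cauchy-Schwarz and \eqref{eq:hole}. By H\"older's inequality and Propositions \ref{prop:exp} and \ref{prop:cluster}, the rest contributes at most $2k^{-(1-\eps)(\beta+\eta)k}$, where $\eps$ is small if $c$ is small. Both bounds are $o(p_k)$ by \eqref{eq:pk}.

Off $E$, the vertices of rank $k$ in $Q$ are exactly those of degree $k$. They are $k$-vertices, and there are fewer than $J$ of them. So if $U\subset Q$ is a nonempty union of unit boxes,
$$\EE e^{c\nu_k(U)}\le1+e^{cJ}p_k\vol(U)+o(p_k)\le e^{Cp_k\vol(U)}.$$
Now (a) follows from \eqref{eq:holder}, after decreasing $c$ and using Jensen's inequality. For (b), the expected number of vertices of degree $k$ in $Q$ is $k^dp_k$, and it is at most $J\,\PP(Q\text{ contains a $k$-vertex})+o(p_k)$.
\end{proof}

\subsection{Bounded weights}

As in \cite{GK}, we obtain the limit by combining concentration with concatenation.

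\begin{proposition}\label{prop:bounded}
If $f$ is bounded, $F_n/n$ converges almost surely to a constant $\lambda$. For each fixed $\eps>0$, $\PP(F_n\ge(\lambda+\eps)n)\le e^{-cn}$ for large $n$.
\end{proposition}

\begin{proof}
Let $\tilde F_m$ be the largest weight of a connected set of $m$ vertices, one of which lies in $B_0$ (zero if there is none). Let $\lambda$ be the infimum of those $a$ for which $\PP(\tilde F_m>am)$ decays faster than every power of $m$.

\smallskip\noindent\emph{Upper bound.} Let $m$ be large and $L=m^2$. Call a cube $Q$ of side $L$ \emph{rare} if one of the following holds: $5Q$ contains an empty ball of diameter $\sqrt m$; or some connected set of $j\in[m,3m]$ vertices, one of them in $Q$, weighs more than $(\lambda+\eps)j$. Being rare is determined by $\N\cap5Q$, and its probability $\pi_m$ decays faster than every power of $m$.

By Cauchy-Schwarz, $Y_Q=L^{-d}|\N\cap Q|\II\{Q\text{ rare}\}$ satisfies $\EE e^{5^dY_Q}\le1+C\pi_m^{1/2}$. Fix $m$ large and apply \eqref{eq:holder} and Lemmas \ref{lem:greedy} and \ref{lem:boxes}. With probability at least $1-e^{-cn}$, every $P\in\Pi_n$ has at most $CL^dn\pi_m^{1/(2d)}+\eps n\le2\eps n$ vertices in rare cubes.

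A tree with at least $3m$ edges has a subtree with between $m$ and $2m-1$ edges whose removal leaves a tree. So for $n>m$, a spanning tree of $P$ splits into edge-disjoint subtrees with between $m+1$ and $3m$ vertices. Their sizes add up to at most $n(1+1/m)$. A subtree meeting a non-rare cube weighs at most $\lambda+\eps$ times its size, and the vertices of the other subtrees lie in rare cubes. Hence $F_n\le(\lambda+\eps)(1+1/m)n+2\eps n\sup f$. As $\eps$ is arbitrary, this proves the tail bound, and so $\limsup F_n/n\le\lambda$ almost surely.

\smallskip\noindent\emph{Lower bound.} Fix $0<a<\lambda$. For infinitely many $m$ we have $\PP(\tilde F_m>am)\ge m^{-C}$; take such an $m$, large. Let $\rho=m^{1/(10d+10)}$ and $W=[-m^2,m^2)^d$. Let $G$ be the event that $W$ contains no empty ball of diameter $\rho$ and no unit box with more than $\rho$ points. Then $\PP(G^c)\le e^{-m^c}$. On $G$, all the tiles considered below have $R_v\le\rho$ and are determined by $\N\cap W$.

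By the pigeonhole principle, there are $x,y\in\ZZ^d$ of norm at most $Cm\rho$ for which the following event $E$ has probability at least $m^{-C}$: $G$ holds, and some connected set $P$ of $m$ vertices and weight at least $am$ meets $B_x$ and $B_y$ and lies in the slab $H=[x_1,y_1+1)\times\RR^{d-1}$. Let $E'$ be the event that there is a connected set of at most $m+m^{0.9}$ vertices whose tiles cover $x$ and $y$, and whose vertices in $H$ weigh at least $am-m^{0.9}$.

Let $\omega\in E$, with corresponding set $P$. At most $Cm^{1.1}$ unit boxes are within $\rho$ of $P$. Suppose that $\omega'\in G$ differs from $\omega$ in at most $m^{2/3}$ of these boxes. We claim that $\omega'\in E'$. Mark the boxes where they differ, as well as $B_x$ and $B_y$, and let $U$ be the $2\rho$-neighbourhood of the marked boxes. The vertices of $P$ farther than $\rho$ from the marked boxes have the same tile in $\omega'$. Keep these, discard the others, and add all the tiles of $\omega'$ that meet $U$. We have discarded or added at most $Cm^{2/3}\rho^{d+1}=o(m^{0.9})$ vertices. The resulting tiles cover the connected set $U\cup\bigcup_{v\in P}C_v$, and each of them meets it. This proves the claim.

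Talagrand's inequality \cite[Theorem 4.1.1]{Talagrand} states that on a product space
$$\PP(\mathcal B)\,\PP(d_T(\cdot,\mathcal B)\ge s)\le e^{-s^2/4},\qquad d_T(\omega,\mathcal B)=\sup_{|\alpha|_2\le1}\ \inf_{\omega'\in\mathcal B}\ \sum_{z:\,\omega_z\ne\omega'_z}\alpha_z .$$
Use as coordinates the configurations in the unit boxes of $W$, and take $\mathcal B=G\setminus E'$. By the claim, $d_T(\cdot,\mathcal B)\ge cm^{2/3-0.55}$ on $E$. Hence $\PP(E')\ge1-e^{-m^c}$ for large $m$.

Let $\tau=y-x+e_1$, so that the slabs $H+i\tau$, $i\ge0$, are disjoint. If the translate of $E'$ by $i\tau$ occurs, let $P_i$ consist of the set it provides and the tiles meeting $[y,y+e_1]+i\tau$. Otherwise let $P_i$ consist of the tiles meeting $[x,x+\tau]+i\tau$. Make these choices covariantly under the shift by $\tau$. By Lemma \ref{lem:boxes} and Cauchy-Schwarz, $\EE|P_i|\le m+o(m)$. The expected weight of $P_i$ in $H+i\tau$ is at least $am-o(m)$. The sets $P_0,\dots,P_N$, together with the tiles meeting $[0,x]$, form a polyomino covering the origin. The ergodic theorem and the monotonicity of $F_n$ give $\liminf F_n/n\ge(am-o(m))/(m+o(m))$ almost surely. Let $m\to\infty$ and then $a\uparrow\lambda$.
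\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}\label{sec:criterion}

Let $f_K=\min\{f,f(K)\}$, and define $\lambda(f)$ as the increasing limit of the constants $\lambda(f_K)$ given by Proposition \ref{prop:bounded}. We have
\begin{equation}\label{eq:trunc}
F_n(f_K)\le F_n(f)\le F_n(f_K)+F_n^K .
\end{equation}
So it suffices to prove two statements. If the series in \eqref{eq:criterion} diverges, then $\lambda(f)=\infty$. If it converges, then there are $\eps_K\to0$ such that
\begin{equation}\label{eq:goal}
\limsup_n F_n^K/n\le\eps_K\ \text{ a.s.},\qquad\limsup_n\EE F_n^K/n\le\eps_K .
\end{equation}

Put $q=2d/(d+1)$ and $a_k=f(k)p_k^{1/d}$, so that the series is $\sum a_k^q$. For large $k$, let $\ell_k=p_k^{-1/d}$. By \eqref{eq:pk},
\begin{equation}\label{eq:ell}
\ell_{k+1}\ge ck^{\beta/d}\ell_k,\qquad\log\ell_k\asymp k\log k .
\end{equation}
In each case we shall choose numbers $\delta_k\in[1/k,1]$. Let $w_k\le s_k\le S_k$ be the largest powers of $2$ not exceeding $\ell_k\delta_k^{1/d}$, $\ell_k\delta_k^{-(d-1)/d}$ and $k^3\ell_k$ respectively. Then
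\begin{equation}\label{eq:scales}
s_kw_k^{d-1}p_k\asymp1,\qquad \frac{\ell_k}{2k}\le w_k\le2\delta_ks_k,\qquad S_k\ge\frac{k^2s_k}2 .
\end{equation}
We drop the index $k$ from $w,s,S$ when $k$ is fixed.

\subsubsection{The divergent case}

The exponent conjugate to $q$ is $2d/(d-1)$. By duality we can choose $\delta_k\in[1/k,1]$ with $\sum\delta_k^2<\infty$ and $\sum a_k\delta_k^{(d-1)/d}=\infty$. Restrict $k$ to an arithmetic progression $\mathcal K$ on which the second sum still diverges. If its difference and its first term are large, then by \eqref{eq:ell}
\begin{equation}\label{eq:prog}
\sum_{k\in\mathcal K}\delta_k^2\le\frac1{144},\qquad\sum_{k'\in\mathcal K,\,k'>k}\frac3{s_{k'}}\le\frac1{4S_k}\quad(k\in\mathcal K).
\end{equation}

Regard the first coordinate as time. Let $\psi:[jS,(j+1)S]\to\RR^{d-1}$ be affine. Cut its domain into $S/s$ intervals of length $s$. To each of them attach the tube of points $(t,x)$ with $t$ in its middle third and $|x-\psi(t)|\le w$. Call $\psi$ \emph{rich} if at least $c_0S/s$ of these tubes contain a $k$-vertex. Call a cube $Q$ of side $S$ \emph{poor} if some such $\psi$ with $|\psi'|\le1$, whose graph starts in $Q$, is not rich. This event is determined by $\N\cap5Q$.

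To bound its probability, round the endpoints of $\psi$ to integer points and halve the width of the tubes. This leaves at most $(CS)^{2d}$ functions to consider. Each narrowed tube contains at least $csw^{d-1}/k^d$ disjoint sets $3Q'$ with $Q'$ of side $k$. By Corollary \ref{cor:rank}(b) and \eqref{eq:scales}, one of these $Q'$ contains a $k$-vertex with probability at least $2c_0$, for a suitable $c_0>0$. These events are independent for different tubes. Chernoff's bound gives
$$\PP(Q\text{ poor})\le(CS)^{2d}e^{-cS/s}\le e^{Ck\log k-ck^2}\to0 .$$
Apply \eqref{eq:holder}, Lemma \ref{lem:greedy} and the Borel-Cantelli lemma. For each $k\in\mathcal K$, provided $\min\mathcal K$ is large, almost surely for all large $n$ every curve of length at most $2n$ from the origin meets at most $n/(4S_k)$ poor cubes of side $S_k$.

Fix $K\in\mathcal K$ and let $n$ be a large multiple of $S_K$. We build a piecewise affine map $\psi:[0,n]\to\RR^{d-1}$ with $\psi(0)=0$. Start from $\psi=0$ and treat the $k\in\mathcal K$ with $k\le K$ in decreasing order. At stage $k$, consider the time blocks $[jS,(j+1)S]$ that have no earlier breakpoint in their interior and on which $\psi$ is rich. In each of their tubes that contains a $k$-vertex, select one. Add to $\psi$ a tent function, supported on the corresponding interval of length $s$, that makes the graph pass through the selected vertex. Declare the three corners of the tent to be breakpoints. Vertices selected earlier sit at breakpoints, so they stay on the graph.

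A tent has slope at most $3w/s\le6\delta_k$. Its derivative has mean zero on an interval where $\psi'$ is constant. So stage $k$ adds at most $36\delta_k^2n$ to $\int|\psi'|^2$. By \eqref{eq:prog}, $\int|\psi'|^2\le n/4$ at all stages, and the graph has length at most $2n$.

Among the $n/S$ blocks at stage $k$, at most a quarter contain an earlier breakpoint in their interior, by \eqref{eq:prog}. At most a quarter are affine with slope greater than $1$, by the energy bound. At most a quarter start in a poor cube. The remaining blocks are rich, so we select at least $c_0n/(4s_k)$ vertices of degree $k$. They weigh at least $cna_k\delta_k^{(d-1)/d}$.

By Lemma \ref{lem:boxes}, the tiles meeting the final graph form a polyomino of size at most $Cn$, with $C$ independent of $K$. Therefore
$$\lambda(f_K)\ge c\sum_{k\in\mathcal K,\,k\le K}a_k\delta_k^{(d-1)/d}\longrightarrow\infty\qquad(K\to\infty).$$

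\subsubsection{The convergent case}

Let $b_k=1/k+\sum_{j\le k}2^{j-k}a_j$ and $g_k=b_k\ell_k$. Then $\sum b_k^q<\infty$ and $b_{k+1}\ge b_k/2$. For large $k$ we have $b_k\le1$, $g_k\ge f(k)$ and $g_{k+1}\ge2g_k$. Take $\delta_k=b_k^{d/(d+1)}\ge b_k$. Then
\begin{equation}\label{eq:g}
\sum\delta_k^2<\infty,\qquad g_k/s_k\asymp\delta_k^2,\qquad g_k/w_k\asymp\delta_k .
\end{equation}
Let $K$ be large and $\eps_K=(\sum_{k\ge K}\delta_k^2)^{1/2}$. Define
$$G_n=\max_{A\in\Phi_n}\sum_{k\ge K}g_k\nu_k(B(A)).$$
The rank of a vertex is at least its degree, so $F_n^K\le G_{M_n}$. Also $\sum f(k)^2p_k\le\sum a_k^2<\infty$, so \eqref{eq:ui} applies. By Lemma \ref{lem:boxes} and monotonicity, it suffices to bound $G_n/n$ by $C\eps_K$, almost surely eventually and in mean, as $n$ runs through the powers of $2$. We split the sum in $G_n$ according to whether $S_k\le n$.

\smallskip\noindent\emph{Ranks with $S_k\le n$.} Every $A\in\Phi_n$ lies on a curve $\xi:[0,n]\to\RR^d$ that starts at $0$, has speed at most $2\sqrt d$, and is in $\ZZ^d$ at integer times. For a power of two $r\le n$, let $\xi_r$ interpolate $\xi$ linearly between the multiples of $r$, and let $e(r)=\int|\xi_r'|^2\le Cn$. The function $\xi_r'$ is the average of $\xi'$ over dyadic intervals of length $r$. Hence $e$ is nonincreasing, and
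$$E_k:=\int|\xi_{w_k}'-\xi_{S_k}'|^2=e(w_k)-e(S_k).$$
By \eqref{eq:ell} and \eqref{eq:scales}, the intervals $[w_k,S_k]$ have bounded overlap. So $\sum_kE_k\le Cn$.

Fix $k$ and let $\phi=\xi_w-\xi_S$. The curve $t\mapsto(t/s,\phi(t)/w)$ in $\RR^{1+d}$ has length at most $n/s+\sqrt{nE_k}/w$. The unit boxes it meets form an animal $\Gamma\subset\ZZ^{1+d}$ containing $0$, with
$$n/s\le|\Gamma|\le C\big(n/s+\sqrt{nE_k}/w\big).$$
For $(i,z)\in\Gamma$, consider the unit boxes of $\RR^d$ within distance $Cw$ of the segment $\xi_S([is,(i+1)s]\cap[0,n])+wz$. Let $U(\xi_S,\Gamma)$ be the union of all these boxes. It contains $B(A)$, because $|\xi-\xi_w|\le Cw$. Its volume is at most $C|\Gamma|sw^{d-1}\le C|\Gamma|/p_k$.

For deterministic $\xi_S$ and $\Gamma$, Corollary \ref{cor:rank}(a) gives $\EE\exp\{c\nu_k(U(\xi_S,\Gamma))\}\le e^{C|\Gamma|}$. There are at most $(CS)^{dn/S}\le e^{n/s}$ possible curves $\xi_S$, and at most $e^{Cj}$ animals of size $j$. Let $Z_{k,n}$ be the maximum of $(\nu_k(U(\xi_S,\Gamma))-C_2|\Gamma|)_+$ over all $\xi_S$ and all $\Gamma$ with $|\Gamma|\ge n/s$. If $C_2$ is large, a union bound gives
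$$\PP(Z_{k,n}>y)\le e^{-n/s_k-cy}\qquad(y\ge0).$$
By \eqref{eq:g}, for every $A\in\Phi_n$,
$$g_k\nu_k(B(A))\le C\big(n\delta_k^2+\delta_k\sqrt{nE_k}\big)+g_kZ_{k,n}.$$
By Cauchy-Schwarz, the bracketed terms sum to at most $C\eps_Kn$. Next, $g_k\EE Z_{k,n}\le Cg_k\le C\delta_k^2n$. Finally, $e^{-n/s_k}$ is summable over the pairs $(k,n)$ with $n\ge S_k$. So almost surely all the $Z_{k,n}$ vanish for large $n$.

\smallskip\noindent\emph{Ranks with $S_k>n$.} Let $T'_{k,n}=\max_{A\in\Phi_n}\nu_k(B(A))$. By Corollary \ref{cor:rank}(a) and Lemma \ref{lem:greedy},
\begin{equation}\label{eq:top}
\log\EE e^{cT'_{k,n}}\le C\min\{n/\ell_k,(n/\ell_k)^d\}.
\end{equation}
Thus $g_k\EE T'_{k,n}\le Cnb_k\min\{1,(n/\ell_k)^{d-1}\}$. Only boundedly many $k$ satisfy $\ell_k\le n<S_k$, and $\ell_k$ grows at least geometrically. So these ranks contribute at most $Cn\sup_{k\ge K}b_k\le C\eps_Kn$ in mean.

For the almost sure bound, put $x=n/g_k$, so that $n/\ell_k=b_kx$. From \eqref{eq:top} we get, for all $y\ge0$,
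$$\PP\big(T'_{k,n}>C(n/\ell_k)\II_{\ell_k\le n}+y\big)\le Cb_k^dx^de^{-cy}.$$
When $\ell_k>n$, this follows from Markov's inequality for $e^{cT'_{k,n}}-1$, since $T'_{k,n}$ is an integer. Take $y=\eps_K\sqrt x\,\II_{x\ge1}$. The sum of these probabilities over the powers of two $n$ is at most $C(K)b_k^d$. This is summable in $k$, because $d\ge q$. So almost surely, for large $n$, these ranks contribute at most
$$Cn\sup_{k\ge K}b_k+\eps_K\sum_{k\ge K:\,g_k\le n}\sqrt{ng_k}\le C\eps_Kn .$$
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:lln}. \qed

\subsection{Proof of Theorem \ref{thm:range}}

Lemma \ref{lem:lower} gives $-\log\PP(F_n\ge nz)\le CI_n(nz)$. For the converse, choose $\eps>0$ with $\lambda(f)+(C_1+2)\eps<z$. Choose $K\ge K_0$ such that $\eps_K\le\eps$ in Proposition \ref{prop:high}. That proposition with $t=\eps n$, together with \eqref{eq:trunc} and Proposition \ref{prop:bounded}, gives for large $n$
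$$\PP(F_n\ge nz)\le e^{-cn}+e^{-cI_n(\eps n)}.$$
Taking $n$ copies of some $r\ge2$ with $f(r)\ge z$ shows that $I_n(nz)\le Cn$. Now let $m=\lceil z/\eps\rceil$, and take an optimal sequence for $I_n(\eps n)$, with $j$ terms. If $jm\le n$, repeating it $m$ times gives $I_n(nz)\le mI_n(\eps n)$. Otherwise $I_n(\eps n)\ge j\log2\ge cn\ge cI_n(nz)$. Since $I_n(nz)\to\infty$, the theorem follows. \qed

\section{Applications}\label{sec:appl}

\subsection{Self-avoiding paths on the Delaunay graph}

Let $\sigma_n$ be the number of self-avoiding paths of $n$ steps starting from the vertex whose tile contains the origin. For general $\mu$, \cite[Section 4.1]{PR} gives $\PP(\log\sigma_n\ge u)\le e^{-cu^{1/3}}$ when $u\ge Cn$.

\begin{proposition}
For all $n\ge1$ and $u\ge Cn$, $\PP(\log\sigma_n\ge u)\le e^{-cu}$.
\end{proposition}

\begin{proof}
As observed in \cite{PR}, $\sigma_n\le\max_{P\in\Pi_n}\prod_{v\in P}\deg v$. So $\log\sigma_n\le F_n(f)$ for $f(r)=\max\{1,\log r\}$. Since $f(r)\le2h(r)$ for $r\ge2$, we have $I_n(t)\ge t/2$. Apply Theorem \ref{thm:tail}.
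\end{proof}

\subsection{The maximal degree}

Let $\N$ be homogeneous, and let $D_\rho$ be the largest degree of a vertex in $[0,\rho^{1/d}]^d$. Bonnet and Chenavier \cite{BC} proved that $D_\rho$ is concentrated on two values for $d=2$, and on a number of values depending on $d$ in general. That number was reduced in \cite{BG}.

\begin{proposition}
In every dimension $d\ge2$ there are integers $k_\rho$ such that $\PP(D_\rho\in\{k_\rho,k_\rho+1\})\to1$ as $\rho\to\infty$.
\end{proposition}

\begin{proof}
Let $k=k_\rho$ be the largest integer with $\rho\sqrt{p_kp_{k+1}}\ge1$. By \eqref{eq:pk}, $k\to\infty$ and $k=O(\log\rho)$. Moreover $\rho p_k\ge\sqrt{p_k/p_{k+1}}\to\infty$ and $\rho p_{k+2}\le\sqrt{p_{k+2}/p_{k+1}}\to0$. Hence $\PP(D_\rho\ge k+2)\le C\rho p_{k+2}\to0$. The window contains at least $c\rho/k^d$ disjoint sets $3Q$ with $Q$ of side $k$. By Corollary \ref{cor:rank}(b) and independence, $\PP(D_\rho<k)\le e^{-c\rho p_k}\to0$.
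\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:containers}}\label{sec:containers}

We use the theorem of Bronshtein and Ivanov \cite{BI}. For $0<\theta\le1$, a compact convex subset of a unit ball of $\RR^m$ contains at most $C\theta^{-(m-1)/2}$ points whose convex hull is within Hausdorff distance $\theta$ of it.

\smallskip\noindent\emph{Convex position.} The $j$-tuples in convex position in a convex body $K\subset\RR^d$ have measure at most $(C\vol(K)j^{-\beta})^j$, where $C$ depends only on $d$. This is due to B\'ar\'any \cite{Barany}; we include a short proof.

By John's theorem and affine invariance, we may take $K$ to be the unit ball. Let $x_j$ be the measure in question, and for $j\ge2$ let $m=\lceil j/2\rceil$. By \cite{BI} and Carath\'eodory's theorem, among any $j$ points there are $m$ whose convex hull is within $Cj^{-\beta}$ of all the others. For points in convex position, the others lie outside this hull, hence in a set of volume at most $Cj^{-\beta}$. So $x_j\le2^jx_m(Cj^{-\beta})^{j-m}$. Since $j-m\ge j/3$, induction gives $x_j\le(C'j^{-\beta})^j$ for $C'$ large.

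\smallskip\noindent\emph{Subadditivity.} Suppose that $Z\subset\bigcup_iZ_i$, and let $t_i=\kappa(Z_i)^{1/(1+\beta)}$ and $t=\sum t_i$. Then $\kappa(Z)\le t^{1+\beta}$. To see this, assign each of $j$ points to a set $Z_i$ containing it, and let $j_i$ be the number assigned to $Z_i$. Gibbs' inequality gives $\prod(j_i/j)^{j_i}\ge\prod(t_i/t)^{j_i}$. So a given assignment has measure at most
$$\prod_i\big(t_i^{1+\beta}j_i^{-\beta}\big)^{j_i}\le\prod_i\big(t_i\,t^\beta j^{-\beta}\big)^{j_i}.$$
The sum over all assignments is $(t^{1+\beta}j^{-\beta})^j$.

For $|w|\le1$ the map $w^*\mapsto w$ has Jacobian at most $1$. Combining the last two paragraphs with H\"older's inequality, we get the following. If $Z\subset\bar B(0,1)$, and $Z^*$ is covered by $N$ convex sets whose volumes add up to $V$, then
\begin{equation}\label{eq:cover}
\kappa(Z)\le CN^\beta V .
\end{equation}
In particular the shell $\{1/2\le|w|\le1\}$ has finite $\kappa$. Scaling and subadditivity over dyadic shells give $\kappa(\bar B(0,\rho))\le C\rho^d$.

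\smallskip\noindent\emph{The seven sets.} Let $\eps$ be small and $\theta=\eps^{(d-1)(d+2)}$. For each common neighbour $w$ of $u_1,u_2,u_3$, choose $c_i=c_i(w)\in C_w\cap C_{u_i}$. Then $|c_i-w|=|c_i-u_i|\le1/2$. The points $w$ within $\eps$ of some $u_i$ are covered by three sets $u_i+\bar B(0,\eps)$, and $\kappa(\bar B(0,\eps))\le C\eps$. From now on, $w$ is at distance greater than $\eps$ from each $u_i$.

\smallskip\noindent\emph{Case 1: $|c_i-c_l|\le\theta$ for a given pair $i\ne l$.} Translate so that $u_i=0$. The segment $[c_i,c_l]$ meets the bisecting hyperplane of $u_i$ and $u_l$. So the points $c_i(w)$ are within $\theta$ of points in a $(d-1)$-dimensional unit ball. Apply \cite{BI} in that hyperplane and round to the grid $(\theta/d)\ZZ^d$. We obtain a set $Y$ of $N\le C\theta^{-(d-2)/2}$ grid points, of bounded norm, such that $g(a)=\max_{y\in Y}a\cdot y$ is within $3\theta|a|$ of $\max_wa\cdot c_i(w)$.

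For $a=w^*$ the latter maximum equals $1$, because all the points $c_i(\cdot)$ lie in the tile of $0$ and $c_i(w)\in C_w$. Hence every $w^*$ lies in
$$\{a:\ |a|\le2/\eps,\ |g(a)-1|\le6\theta/\eps\}.$$
Since $g$ is homogeneous, integration along rays shows that this set has volume at most $C\theta\eps^{-d-1}$. According to which $y$ attains the maximum, it splits into $N$ convex pieces with disjoint interiors. By \eqref{eq:cover}, the corresponding set $Z\subset\bar B(0,1)$ has
$$\kappa(Z)\le C\theta^{1/(d-1)}\eps^{-d-1}=C\eps .$$
The three pairs give three sets.

\smallskip\noindent\emph{Case 2: $|c_i-c_l|>\theta$ for all pairs.} Two of the vectors $c_i-w$ make an angle of at most $2\pi/3$. Call them $a=c_i-w$ and $b=c_l-w$, with $\eps/2\le|a|\le|b|\le1/2$. Write $a=\zeta b+a^\perp$ with $a^\perp\perp b$, so that $|\zeta|\le1$. We claim that $|a^\perp|\ge\theta\eps/2$.

If $\zeta<0$, then $|a^\perp|\ge|a|\sqrt3/2$, which is enough. If $\zeta\ge0$, let $u=u_i-w$. Since $c_i\in C_w\cap C_{u_i}$ and $c_l\in C_w$, we have $2a\cdot u=|u|^2\ge2b\cdot u$. Thus $|u|^2\le\zeta|u|^2+2|a^\perp||u|$, and so $1-\zeta\le2|a^\perp|/\eps$. Then
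$$\theta<|a-b|\le(1-\zeta)/2+|a^\perp|\le2|a^\perp|/\eps ,$$
which proves the claim.

The triangle with vertices $w,c_i,c_l$ therefore has area at least $\sigma=\theta\eps^2/8$, and its perimeter is at most $2$. So it contains a two-dimensional disc $D_w\subset C_w$ of radius $\sigma$.

Translate so that $u_1=0$. For $x\in C_w$ and $x'\in C_{w'}$ we have $(x-x')\cdot(w-w')\ge0$. Hence $|(w+x)-(w'+x')|\ge|w-w'|$; this is Minty's observation on monotone maps. Let $0<r<1$ and take a maximal $r$-separated set of points $w$, of size $N$. The open $r/2$-neighbourhoods of the discs $w+D_w$ are disjoint, lie in a fixed ball, and have volume at least $c\sigma^2r^{d-2}$. Thus $N\le C\sigma^{-2}r^{2-d}$.

Since $|w^*-w'^*|=2|w-w'|/(|w||w'|)$, all the points $w^*$ are covered by $N$ balls of radius $Cr/\eps^2$, centred at points of $r\ZZ^d$ of norm at most $C/\eps$. We have $d-(d-2)(1+\beta)=\beta$. So by \eqref{eq:cover}, the corresponding set $Z\subset\bar B(0,1)$ has
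$$\kappa(Z)\le CN^{1+\beta}(r/\eps^2)^d\le C\sigma^{-2(1+\beta)}\eps^{-2d}r^\beta .$$
This is at most $C\eps$ if $r$ is a large enough fixed power of $\eps$. This is the seventh set.

\smallskip
Each set $Z$ above is specified by at most $\eps^{-C}$ grid points, chosen among at most $\eps^{-C}$. So there are at most $\exp(\eps^{-C})$ such sets. Take $\eps=k^{-2\eta_0}$ with $\eta_0$ small. \qed

\subsection{Prescribing the degrees: proof of Lemma \ref{lem:lower}}\label{sec:construction}

Assume $I=I_n(t)<\infty$, and let $r_1\ge\dots\ge r_j$ be an optimal sequence. We build a path of $j$ vertices, called hubs, whose degrees are at least $r_1,\dots,r_j$. We use the following fact: if a closed ball contains exactly two points of $\N$, then they are neighbours. Indeed, the ball can be shrunk until both lie on its boundary.

A \emph{wheel} of order $s\ge2$ centred at $o$ consists of hubs and of $s$ rim points $o+\omega_i$, $1\le i\le s$.
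\begin{itemize}
\item If $d=2$, there is one hub, at $o$, and $\omega_i=(\sin\frac i{20s},\cos\frac i{20s})$.
\item If $d\ge3$, there are $b\le s$ hubs $o+\frac isd_1$, $0\le i<b$, where $d_1=e_1$ is the first basis vector, and $\omega_i=\cos\frac{2\pi i}s\,e_2+\sin\frac{2\pi i}s\,e_3$.
\end{itemize}
Place wheels of orders $s_0,\dots,s_{G-1}$ at the points $10g\,e_1$, $0\le g<G$. If $d=2$, use one wheel of order $r_i$ for each $i$. If $d\ge3$, let $s_0=r_1$ and give the first wheel the first $\min\{s_0,j\}$ indices as hubs. Let $s_1$ be the largest remaining term, and continue in the same way. For $g\ge1$, wheel $g-1$ has at least $s_g$ hubs, each with $r_i\ge s_g$. So in both cases
$$\sum_gs_g\log s_g\le2I .$$

Let $E$ be the following event, where $\eps$ is a small constant. The process $\N$ has exactly one point within $\eps s_g^{-2}$ of each point of wheel $g$, for every $g$, and it has no other point in $[-10,10G]\times[-10,10]^{d-1}$. Then
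$$\PP(E)\ge e^{-CG}\prod_g(cs_g^{-2d})^{2s_g}\ge e^{-CI}.$$
We check the adjacencies on $E$.

Take a hub $o+ae_1$ and a rim point $o+\omega$ of a wheel of order $s$, and let $\rho=(1+a^2)/2$. The ball of centre $o+ae_1+\rho\omega$ and radius $\rho$ passes through both. The squared distance from its centre exceeds $\rho^2$ by $(a-a')^2$ for another hub $o+a'e_1$, and by $2\rho(1-\omega\cdot\omega')$ for another rim point $o+\omega'$. Both quantities are at least $cs^{-2}$, and the other wheels are far away. On $E$, the ball with the same centre and radius $\rho+\eps s^{-2}$ thus contains exactly the two perturbed points. So every hub is adjacent to its whole rim.

Let $u,u'$ be consecutive hubs on the axis, possibly in different wheels, and let $x$ be any other point of the construction. If $x$ is a hub, then $x-u$ and $x-u'$ point in the same direction. If $x$ is a rim point, then $(x-u)\cdot(x-u')\ge1-10\sin\frac1{20}\ge\frac12$. In both cases the angle at $x$ is acute and uniformly bounded away from $\pi/2$, and the perturbation changes it by $O(\eps)$. So on $E$ the ball with diameter $[u,u']$ contains no other point, and consecutive hubs are neighbours.

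Finally, the first hub is the point of $\N$ closest to the origin. The hubs therefore form a polyomino of $\Pi_j$, and on $E$ we have $F_n\ge F_j\ge\sum_if(r_i)\ge t$. \qed

\begin{thebibliography}{99}
\bibitem{Barany} I. B\'ar\'any. A note on Sylvester's four-point problem. \emph{Studia Sci. Math. Hungar.} 38 (2001), 73--77.
\bibitem{BSV1} J. Baslingker, D. Spivak and B. Vir\'ag. The shape function of last passage percolation up to constants. arXiv:2611.24319 (2026).
\bibitem{BSV2} J. Baslingker, D. Spivak and B. Vir\'ag. Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341 (2026).
\bibitem{BC} G. Bonnet and N. Chenavier. The maximal degree in a Poisson-Delaunay graph. \emph{Bernoulli} 26 (2020), 948--979. arXiv:1804.01416.
\bibitem{BG} G. Bonnet and J. Gordon. Degrees in the $\beta$- and $\beta'$-Delaunay graphs. arXiv:2503.24024 (2025).
\bibitem{BI} E. M. Bronshtein and L. D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.} 16 (1975), 852--853.
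\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.
\bibitem{GK} A. Gandolfi and H. Kesten. Greedy lattice animals II: Linear growth. \emph{Ann. Appl. Probab.} 4 (1994), 76--107.
\bibitem{Martin} J. B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.} 98 (2002), 43--66.
\bibitem{Pimentel} L. P. R. Pimentel. On some fundamental aspects of polyominoes on random Voronoi tilings. \emph{Braz. J. Probab. Stat.} 27 (2013). arXiv:1009.3898.
\bibitem{PR} L. P. R. Pimentel and R. Rossignol. Greedy polyominoes and first-passage times on random Voronoi tilings. \emph{Electron. J. Probab.} 17 (2012). arXiv:0811.0308.
\bibitem{Talagrand} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.
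\bibitem{Verges} J. Verges. Law of large numbers for greedy animals and paths in an ergodic environment. arXiv:2409.14773 (2024).
\end{thebibliography}

\end{document}
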